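\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{60pt}
{\huge\bf Regular Multi-Center Black Holes\\[5pt]
in $\mathcal{N}=2$ Minimally Coupled Supergravity}

\vspace{60pt}
ABSTRACT
\end{center}

We classify the regular BPS black hole composites with any number $N$ of centers in four-dimensional $\mathcal{N}=2$ supergravity \textit{minimally coupled} to $n$ vector multiplets.

A solution of the integrability conditions is shown to have no singularities and no closed timelike curves outside its centers if and only if an explicit $N\times N$ Hermitian matrix is positive definite. Positions, horizon areas, attractor points and asymptotic moduli can be assigned at will, and they determine exactly one regular solution, up to the global $U(1)$ duality.

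Every regular solution has a BPS total charge and obeys the sharp bound $\sqrt{S(\sum_a\Q_a)}\geqslant\sum_a\sqrt{S(\Q_a)}$. The proof makes no use of attractor flow trees, and it covers scaling solutions. Hence these models have no ``entropy enigma'' for any $N$. Moreover, a regular composite never breaks up at a wall of anti-marginal stability.

For $n=1$ the results carry over to the non-BPS branch. For $n\geqslant2$ the two-center non-BPS marginal stability locus is found to be at most a curve.
\end{titlepage}

\tableofcontents

\section{\label{Intro}Introduction}

This paper deals with stationary BPS black hole (BH) composites \cite{BLS,D,BD} having an arbitrary number $N$ of centers, in $\mathcal{N}=2$, $d=4$ supergravity \textit{minimally coupled} to $n$ Abelian vector multiplets \cite{Luciani}. A BPS center with charges $\Q=(p^0,p^i,q_0,q_i)$ carries the entropy
\begin{equation}
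S(\Q)=\frac{\pi}{2}\,\mathcal{I}_2(\Q),\qquad
\mathcal{I}_2(\Q)=(p^0)^2+q_0^2-\sum_{i=1}^n\left[(p^i)^2+q_i^2\right]\geqslant0 .
\end{equation}

The case $N=2$ was worked out by Ferrara, Marrani and Orazi \cite{FMO}. They found that a pair of charges may have a marginal stability (MS) wall or an anti-marginal stability (AMS) wall, but never the two together. In the first case $S(\Q_1+\Q_2)>S(\Q_1)+S(\Q_2)$, which excludes the ``entropy enigma'' of \cite{DM}. Their argument can be iterated along an attractor flow tree. However, it does not control the exact solutions with $N\geqslant3$. The correspondence between solutions and trees is conjectural \cite{DM}, and it misses the scaling solutions, whose centers can approach each other indefinitely (see \textit{e.g.} \cite{MPS,DP}).

The obstacle is regularity. The integrability conditions of \cite{D} exclude neither naked singularities nor closed timelike curves (CTCs), and these are usually looked for numerically, one solution at a time (see \textit{e.g.} \cite{MPS,ARR}). Local conditions on the sources were given in \cite{BMO}. For quadratic prepotentials, the $N$-center fields and some bounds on areas and mass are found in \cite{FT}. In \cite{MOR} it was observed that the warp factor is positive if the individual masses are positive and the entropy is superadditive on each pair of centers; we will see that this is not necessary. The full answer is known for $n=0$, where only the Majumdar--Papapetrou solutions survive \cite{HH,CRT}. The idea that a finite matrix should detect CTCs is due to \'Avila, Ram\'irez and Ruip\'erez \cite{ARR}. They conjectured such a criterion for five-dimensional microstate geometries, and they supported it with the two-center case and with numerical tests.

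We prove a criterion of this type in the \textit{minimally coupled} models, for all $N$ and $n$. To our knowledge, no necessary and sufficient condition was available for $n\geqslant1$ and general $N$. The criterion leads to a complete parametrization of the regular solutions, and to the inequality
\begin{equation}
\sqrt{S\left(\Q_1+\dots+\Q_N\right)}\;\geqslant\;\sqrt{S(\Q_1)}+\dots+\sqrt{S(\Q_N)}\,,
\label{bound}
\end{equation}
which holds for every one of them. For $N=2$ it is implicit in \cite{FMO}. For $N\geqslant3$ it is not a sum of two-center inequalities, since a regular solution may contain two centers whose combined charge is not even BPS.\medskip

The paper is organized in the following way.

Sec.~\ref{Basics} fixes the notation and states the results.

In Sec.~\ref{Reg} we prove the regularity criterion, and in Sec.~\ref{Class} we derive the classification from it.

Sec.~\ref{Entropy} contains the proof of (\ref{bound}). The walls, BPS and non-BPS, are treated in Sec.~\ref{Walls}.

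Sec.~\ref{Comp} compares two-center composites with larger ones, by means of explicit examples.

Sec.~\ref{Conc} collects some remarks and open points. The two identities on which Sec.~\ref{Reg} rests are derived in the Appendices.

\section{\label{Basics}Basics}

We follow the conventions of \cite{FMO}, except for a factor $\sqrt2$ in the complex charges. The scalars $t^i$ take values in the unit ball of $\mathbb{C}^n$, the non-compact $\mathbb{CP}^n$. The duality group $U(1,n)$ acts linearly on the complex charge vector $X$, and it preserves a Hermitian form:
\begin{equation}
X\equiv\frac{1}{\sqrt2}\left(q_0+ip^0,\;q_i-ip^i\right),\qquad
(X,Y)\equiv X^0\overline{Y^0}-\sum_{i}X^i\overline{Y^i}.
\end{equation}
The duality invariants and the central charge read
\begin{gather}
\mathcal{I}_2(\Q)=2(X,X),\qquad
\mathbf{I}_s=2\re(X_1,X_2),\qquad
\langle\Q_1,\Q_2\rangle=-2\im(X_1,X_2);\\
Z(\Q;t)=\big(X,u(t)\big),\qquad
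u(t)\equiv\frac{(1,-\bar t^{\,i})}{\sqrt{1-|t|^2}} .
\end{gather}
We call $X$ a \textit{BPS vector} if $X\neq0$ and $m^2\equiv(X,X)\geqslant0$, so that $S=\pi m^2$. It is ``large'' if $m>0$ and ``small'' if $m=0$. A BPS vector has $X^0\neq0$. By covariance, its central charge vanishes nowhere, and $|Z|\geqslant m$.

Let $\vec x_1,\dots,\vec x_N$ be distinct points of $\mathbb{R}^3$, and let $\E$ be their complement. We write
\begin{equation}
r_a\equiv|\vec x-\vec x_a|,\qquad \hat r_a\equiv\nabla r_a,\qquad r_{ab}\equiv|\vec x_a-\vec x_b| .
\end{equation}
The multi-center BPS fields \cite{BLS,D,BD} take the following form in these models (see \textit{e.g.} \cite{FT}):
\begin{gather}
H=h+\sum_{a=1}^N\frac{X_a}{r_a},\qquad h=e^{i\alpha}u(t_\infty);\label{H}\\
ds^2=-\Sigma^{-1}\left(d\tau+\vec\omega\cdot d\vec x\right)^2+\Sigma\,d\vec x^{\,2},\qquad
t^i=-\overline{H^i}\big/\overline{H^0};\\
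\Sigma=(H,H),\qquad \nabla\times\vec\omega=\vec B\equiv2\im(\nabla H,H).\label{omega-eq}
\end{gather}
The sign in the last equation can be changed by $\tau\to-\tau$, and it plays no role. The scalars lie in the unit ball, and all fields are smooth, wherever $\Sigma>0$. Since $\Sigma>0$ near $\vec x_a$ requires $(X_a,X_a)\geqslant0$, we take all the $X_a$ to be BPS vectors.

Asymptotic flatness sets $(h,h)=1$. In intermediate steps we allow any $(h,h)>0$; the normalization is then restored by rescaling $\vec x$ and $\tau$.

We now introduce
\begin{equation}
z_a\equiv(X_a,h)=e^{-i\alpha}Z(\Q_a;t_\infty),\qquad \Gamma_{ab}\equiv(X_a,X_b),
\end{equation}
and the central object of the paper, the $N\times N$ matrix
\begin{equation}
\M_{ab}\equiv-\frac{\Gamma_{ab}}{r_{ab}}\quad(a\neq b),\qquad
\M_{aa}\equiv z_a+\sum_{b\neq a}\frac{\Gamma_{ab}}{r_{ab}} .
\label{M-def}
\end{equation}
Its diagonal entries are fixed by the row sums
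\begin{equation}
\sum_b\M_{ab}=z_a .
\label{rows}
\end{equation}
The integrability conditions of \cite{D}, which express the absence of NUT sources, are $\im\M_{aa}=0$. In other words, \textit{they state that $\M$ is Hermitian}. Data $(\vec x_a,X_a,h)$ with this property will be called a \textit{solution}. The ADM mass of a solution is $M=\sum_az_a=\sum_{a,b}\M_{ab}$. We use the notation
\begin{equation}
\M[\epsilon]\equiv\sum_{a,b}\epsilon_a\M_{ab}\bar\epsilon_b,\qquad\epsilon\in\mathbb{C}^N .
\end{equation}

For any solution, Eq.~(\ref{omega-eq}) is solved on the whole of $\E$ by
\begin{equation}
\vec\omega=2\sum_{a,b}\left(\im\M_{ab}\right)\vec\Omega_{ab},\qquad
\vec\Omega_{ab}\equiv\frac{\hat r_a\times\hat r_b}{r_a+r_b+r_{ab}} .
\label{omega}
\end{equation}
This is the usual superposition of two-center terms \cite{BD}, in a convenient gauge (see App.~\ref{App-I}). It is bounded, and it decays as $|\vec x|^{-2}$. Since $\E$ is simply connected, any other choice of $\vec\omega$ amounts to a shift of $\tau$.

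A solution is called \textit{regular} if $\Sigma>0$ throughout $\E$ and the exterior spacetime $\mathbb{R}\times\E$ contains no CTCs. Small centers are allowed, although they are singular at $\vec x_a$ as usual. Our main results are the following.\medskip

\noindent\textbf{I. Regularity.} For any solution,
\begin{equation}
\text{regular}\;\Longleftrightarrow\;\M\geqslant0\;\Longleftrightarrow\;\M>0 ,
\label{crit}
\end{equation}
where the inequalities denote positive semi-definiteness and positive definiteness. The exterior of a regular solution is globally hyperbolic.\medskip

\noindent\textbf{II. Classification.} Given $h$, any distinct points $\vec x_a$ and any BPS vectors $Y_a$, there is one and only one choice of phases $\alpha_a$ (modulo $2\pi$) such that the charges $X_a=e^{i\alpha_a}Y_a$ form a regular solution.\medskip

\noindent\textbf{III. Entropy.} The total charge of a regular solution is a BPS vector, and (\ref{bound}) holds. Equality occurs only when all the $\Q_a$ are positive multiples of one vector. Moreover, for $(h,h)=1$,
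\begin{equation}
\Sigma\;\geqslant\;\Big(1+\sum_a\frac{m_a}{r_a}\Big)^2+|\vec\omega|\qquad\text{everywhere in }\E .
\label{pointwise}
\end{equation}

\section{\label{Reg}Regularity}

\subsection{\label{Suff}Sufficiency}

Let $\vec e$ be a unit vector. In App.~\ref{App-I} we show that, whenever $\M$ is Hermitian,
\begin{equation}
\Sigma-\vec e\cdot\vec\omega=(h,h)+\sum_a\frac{m_a^2}{r_a^2}+\sum_{a,b}\M_{ab}E_{ab},
\label{id-1}
\end{equation}
where
\begin{equation}
E_{ab}\equiv2\,\frac{1+\hat r_a\cdot\hat r_b+i\,\vec e\cdot(\hat r_a\times\hat r_b)}{r_a+r_b+r_{ab}} .
\label{E-def}
\end{equation}
This identity also holds if some of the $X_a$ vanish.

The matrix $E$ is positive semi-definite. To see this, choose the third axis along $\vec e$, and let $(\xi_a,\upsilon_a,\zeta_a)$ be the components of $\hat r_a$. The numerator of (\ref{E-def}) is then the Gram matrix
\begin{equation}
1+\zeta_a\zeta_b+(\xi_a-i\upsilon_a)(\xi_b+i\upsilon_b).
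\end{equation}
The remaining factor is
\begin{equation}
\frac{1}{r_a+r_b+r_{ab}}=\int_0^\infty ds\;e^{-sr_a}\,e^{-sr_{ab}}\,e^{-sr_b}.
\end{equation}
It is positive semi-definite because $e^{-s|\vec x|}$ has the positive Fourier transform $8\pi s/(s^2+k^2)^2$. By Schur's theorem \cite{HJ}, the entrywise product of positive semi-definite matrices is positive semi-definite. Thus $E\geqslant0$.

If $\M\geqslant0$, the same theorem shows that the last sum in (\ref{id-1}) is non-negative. Since $\vec e$ is arbitrary,
\begin{equation}
\M\geqslant0\;\Longrightarrow\;\Sigma\geqslant(h,h)+|\vec\omega|+\sum_a\frac{m_a^2}{r_a^2}\,.
\label{suff}
\end{equation}
In particular, $\Sigma>0$. Along a future-directed causal curve one has
\begin{equation}
d\tau\geqslant\left(\Sigma-|\vec\omega|\right)|d\vec x| ,
\label{causal}
\end{equation}
so $\tau$ is strictly increasing and no such curve can close. Hence $\M\geqslant0$ implies regularity.

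\subsection{\label{Zero}Absence of Zero Modes}

The next statement is slightly more general than needed here, because it will be used again in Sec.~\ref{Class}. Let $Y_a$ be BPS vectors, and let $A$ be a Hermitian matrix with
\begin{equation}
A_{ab}=-\frac{(Y_a,Y_b)}{r_{ab}}\qquad(a\neq b).
\label{A-def}
\end{equation}
We claim that
\begin{equation}
\left.
\begin{array}{r}
A\geqslant0\\[3pt]
\sum_bA_{ab}\bar c_b=(Y_a,h)\ \text{ for some }c\in\mathbb{C}^N
\end{array}
\right\}\;\Longrightarrow\;A>0 .
\label{no-zero}
\end{equation}

Indeed, the matrix (\ref{M-def}) of the charges $X_a=c_aY_a$ is
\begin{equation}
\M_{ab}=c_aA_{ab}\bar c_b ,
\label{cAc}
\end{equation}
because the two sides have the same off-diagonal entries and the same row sums. It is therefore Hermitian and positive semi-definite.

Suppose now that $\sum_bA_{ab}\bar\epsilon_b=0$. Then $c$ can be replaced by $c+w\epsilon$ for any $w\in\mathbb{C}$. This changes $H$ into $H+wK$, with $K=\sum_a\epsilon_aY_a/r_a$. By (\ref{suff}), $H+wK$ has positive norm, so that
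\begin{equation}
H^0(\vec x)+wK^0(\vec x)\neq0\qquad\text{for all }w\in\mathbb{C},\ \vec x\in\E .
\end{equation}
This forces $K^0\equiv0$, that is $\epsilon_aY_a^0=0$ for every $a$. Since $Y_a^0\neq0$, we get $\epsilon=0$, and (\ref{no-zero}) follows.

Taking $Y_a=X_a$, $A=\M$ and $c_a=1$ gives the second equivalence in (\ref{crit}).

It also follows that (\ref{suff}) implies global hyperbolicity. Near a large center $\Sigma\sim m_a^2/r_a^2$. Near a small one $\Sigma\sim2\M_{aa}/r_a$, and we now know that $\M_{aa}>0$. As $\vec\omega$ is bounded, the metric $(\Sigma-|\vec\omega|)^2d\vec x^{\,2}$ is complete on $\E$. By (\ref{causal}), the slices of constant $\tau$ are then Cauchy surfaces.

\subsection{\label{Nec}Necessity}

Consider a regular solution. For every oriented closed curve $C$ in $\E$, with Euclidean arc length $\ell$, one has
\begin{equation}
\oint_C\left(\Sigma\,d\ell+\vec\omega\cdot d\vec x\right)\geqslant0 .
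\label{loop}
\end{equation}
Otherwise there would be a constant $\kappa>1$ with $\oint_C(\kappa\Sigma\,d\ell+\vec\omega\cdot d\vec x)=0$. The lift of $C$ defined by $d\tau=-\kappa\Sigma\,d\ell-\vec\omega\cdot d\vec x$ would then be closed, with $ds^2=(1-\kappa^2)\Sigma\,d\ell^2<0$.

Fix $\epsilon\in\mathbb{C}^N$. Since $\Sigma>0$, the component $H^0$ has no zeros, and we can define
\begin{equation}
K\equiv\sum_a\frac{\epsilon_aX_a}{r_a},\qquad
\psi\equiv\frac{K^0}{H^0},\qquad
\eta\equiv K-\psi H,\qquad
\vec v\equiv\nabla\re\psi\times\nabla\im\psi .
\label{psi}
\end{equation}
Note that $\eta^0=0$. The function $\psi$ tends to $\epsilon_a$ at $\vec x_a$, and to $0$ at infinity. In App.~\ref{App-II} we derive the sum rule
\begin{equation}
4\pi\,\M[\epsilon]=\int_\E d^3x\,\Big[\,\Sigma\,|\nabla\psi|^2+2\,\vec\omega\cdot\vec v+\sum_i|\nabla\eta^i|^2\Big],
\label{id-2}
\end{equation}
in which each term is absolutely integrable. Using $|\nabla\psi|^2\geqslant2|\vec v|$, we obtain
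\begin{equation}
2\pi\,\M[\epsilon]\geqslant\int_\E d^3x\left(\Sigma\,|\vec v|+\vec\omega\cdot\vec v\right).
\label{pre-coarea}
\end{equation}

By Sard's theorem, almost every $w\in\mathbb{C}$ is a regular value of $\psi$ different from $0,\epsilon_1,\dots,\epsilon_N$. For such $w$, the level set $\psi^{-1}(w)$ is a compact one-dimensional submanifold of $\E$. It is thus a finite union of closed curves, which we orient along their tangent $\vec v$. The Jacobian of $\psi$ is $|\vec v|$, so the coarea formula \cite{Federer} turns (\ref{pre-coarea}) into
\begin{equation}
2\pi\,\M[\epsilon]\geqslant\int_{\mathbb{C}}d^2w\oint_{\psi^{-1}(w)}\left(\Sigma\,d\ell+\vec\omega\cdot d\vec x\right)\geqslant0 ,
\end{equation}
where (\ref{loop}) was used in the last step. Hence $\M\geqslant0$, and the proof of \textbf{I} is complete.

\paragraph{Deformations}

The condition $\M>0$ is open, the condition $\M\geqslant0$ is closed, and on solutions they coincide. Therefore:
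\begin{equation}
\textit{in a connected family of solutions, either all are regular or none is.}
\label{deform}
\end{equation}
Positions, charges and $h$ may all vary within the family. It is only required that the points stay distinct, that the $X_a$ stay BPS vectors, and that $(h,h)>0$.

\section{\label{Class}Classification}

We now prove \textbf{II}. The phases will turn out to maximize the real function
\begin{equation}
\Phi(X)\equiv2\re\sum_a(X_a,h)+\sum_{a\neq b}\frac{(X_a,X_b)}{r_{ab}} .
\end{equation}
Maximizing a Hermitian form over phases by means of a dual convex problem is a standard device in angular synchronization (see \textit{e.g.} \cite{BBS}). In general the device can fail. Here (\ref{no-zero}) guarantees that it always succeeds.

\subsection{Existence}

Let $A(\lambda)$ be the matrix (\ref{A-def}) with real diagonal entries $\lambda_1,\dots,\lambda_N$, and let $y$ be the column vector with entries $y_a=(Y_a,h)$. The set $\mathcal{D}$ on which $A(\lambda)>0$ is open and non-empty, and on it all $\lambda_a>0$. Consider on $\mathcal{D}$ the function
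\begin{equation}
f(\lambda)\equiv\sum_a\lambda_a+y^\dagger A(\lambda)^{-1}y .
\end{equation}

The sets $\{f\leqslant C\}$ are bounded. They are also closed in $\mathbb{R}^N$. Indeed, let a sequence in one of them converge to $\lambda_*$, so that $A(\lambda_*)\geqslant0$. For $\nu$ in the kernel of $A(\lambda_*)$, the Cauchy--Schwarz inequality gives
\begin{equation}
|\nu^\dagger y|^2\leqslant\left(\nu^\dagger A(\lambda)\nu\right)\left(y^\dagger A(\lambda)^{-1}y\right)\leqslant C\,\nu^\dagger A(\lambda)\nu\longrightarrow0 .
\end{equation}
Thus $y$ lies in the range of $A(\lambda_*)$, and (\ref{no-zero}) yields $\lambda_*\in\mathcal{D}$.

Consequently, $f$ attains its minimum in $\mathcal{D}$. Setting $\bar c\equiv A^{-1}y$ at that point, we have
\begin{equation}
0=\frac{\partial f}{\partial\lambda_a}=1-|c_a|^2 .
\end{equation}
The $c_a$ are therefore phases. By (\ref{cAc}), the charges $X_a=c_aY_a$ have a Hermitian, positive definite matrix $\M$, and so they form a regular solution.

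\subsection{Uniqueness}

Let the $X_a$ form a regular solution, and let $|\epsilon_a|=1$. Eqs.~(\ref{M-def}) and (\ref{rows}) give
\begin{align}
\M[\epsilon-1]&=\sum_a\M_{aa}+\sum_az_a-2\re\sum_a\epsilon_az_a-\sum_{a\neq b}\epsilon_a\bar\epsilon_b\frac{\Gamma_{ab}}{r_{ab}}\notag\\
&=\Phi(X)-\Phi(\epsilon X),
\end{align}
where $\epsilon-1$ has entries $\epsilon_a-1$, and $\epsilon X$ stands for the charges $\epsilon_aX_a$. Since $\M>0$, a regular solution is the strict global maximum of $\Phi$ on the torus of phases. There can be only one such point, and \textbf{II} follows.\medskip

A large charge can be written as $X_a=e^{i\alpha_a}m_a\,u(t_a)$, where $t_a$ is its attractor point and $4\pi m_a^2$ is its horizon area. The phase $\alpha$ in (\ref{H}) is shifted by the global $U(1)\subset U(1,n)$. Up to this $U(1)$, the regular solutions with $N$ labelled large centers are thus in one-to-one correspondence with the \textit{unconstrained} data
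\begin{equation}
\left\{\vec x_a\ \text{(distinct)},\quad m_a>0,\quad t_a\in\mathbb{CP}^n,\quad t_\infty\in\mathbb{CP}^n\right\}.
\end{equation}

For $n=0$ and $h=1$, the choice $X_a=m_a$ gives $\Sigma=(1+\sum_am_a/r_a)^2$ and $\vec\omega=0$, which is regular. Uniqueness then reproduces, within the ansatz (\ref{H}), the result of \cite{HH,CRT}.

\section{\label{Entropy}The Entropy Bound}

Throughout this Section the solution is regular, $(h,h)=1$, and $X\equiv\sum_aX_a$. Note that $M=\sum_{a,b}\M_{ab}>0$, so that $X\neq0$.

\subsection{\label{Total}The Total Charge is BPS}

By a duality transformation we set $h=(1,0,\dots,0)$, so that $z_a=X_a^0$. Define the $(n+1)\times(n+1)$ matrix
\begin{equation}
P^{\Lambda\Lambda'}\equiv\sum_{a,b}\overline{X_b^{\Lambda'}}\,(\M^{-1})_{ba}\,X_a^\Lambda ,
\end{equation}
which is Hermitian and positive semi-definite. The conjugate of (\ref{rows}) reads $\overline{X^0_b}=\sum_c\M_{cb}$, whence
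\begin{equation}
P^{\Lambda0}=X^\Lambda,\qquad P^{00}=M .
\end{equation}
Positivity of $P$ then gives $|X^i|^2\leqslant MP^{ii}$, and therefore
\begin{equation}
(X,X)\geqslant M\,\Theta,\qquad
\Theta\equiv P^{00}-\sum_iP^{ii}=\sum_{a,b}\Gamma_{ab}(\M^{-1})_{ba}.
\label{Theta}
\end{equation}
Since $\Gamma_{ab}=-r_{ab}\M_{ab}$ for $a\neq b$,
\begin{equation}
\Theta=\sum_am_a^2\,(\M^{-1})_{aa}-\sum_{a,b}r_{ab}\,\M_{ab}(\M^{-1})_{ba}.
\label{Theta-2}
\end{equation}

The first sum in (\ref{Theta-2}) is non-negative. To treat the second, let $D_{\vec k}\equiv\mathrm{diag}(e^{i\vec k\cdot\vec x_a})$. The matrix $\M^{-1/2}D_{\vec k}\M D_{\vec k}^\dagger\M^{-1/2}$ is positive definite, with unit determinant. By the inequality between arithmetic and geometric means, its trace is at least $N$:
\begin{equation}
\Delta(\vec k)\equiv\sum_{a,b}\left(e^{i\vec k\cdot(\vec x_a-\vec x_b)}-1\right)\M_{ab}(\M^{-1})_{ba}\geqslant0 .
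\label{Fiedler}
\end{equation}
Equality holds only if $D_{\vec k}$ commutes with $\M$. (This is a case of an inequality of Fiedler \cite{Fiedler}.) We now use
\begin{equation}
|\vec x|=\frac{1}{\pi^2}\int\frac{d^3k}{k^4}\left(1-\cos\vec k\cdot\vec x\right),
\end{equation}
which gives
\begin{equation}
-\sum_{a,b}r_{ab}\,\M_{ab}(\M^{-1})_{ba}=\frac{1}{2\pi^2}\int\frac{d^3k}{k^4}\left[\Delta(\vec k)+\Delta(-\vec k)\right]\geqslant0 .
\end{equation}
Thus $\Theta\geqslant0$, and by (\ref{Theta})
\begin{equation}
(X,X)\geqslant0 .
\label{total-BPS}
\end{equation}

If $(X,X)=0$, then $\Theta=0$. In this case all $m_a$ vanish, and $\M$ commutes with every $D_{\vec k}$, so it is diagonal. Hence $\Gamma_{ab}=0$ for all $a$ and $b$. Orthogonal null vectors in signature $(1,n)$ are proportional, so that $X_a=(z_a/z_b)X_b$. The ratio is positive, because $z_a=\M_{aa}>0$. We have thus shown that
\begin{equation}
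(X,X)=0\;\Longrightarrow\;\text{all the }X_a\text{ are positive multiples of one vector.}
\label{rigid}
\end{equation}

\subsection{\label{Lift}Adding a Vector Multiplet}

Eq.~(\ref{total-BPS}) holds for every $n$, and this allows one to strengthen it. In the model with $n+1$ vector multiplets, keep the points $\vec x_a$ and take
\begin{equation}
\widetilde X_a\equiv\left(X_a,\;s\,m_a\right),\qquad \widetilde h\equiv\left(h,\;s'\right),\qquad
0\leqslant s\leqslant1,\quad0\leqslant s'<1 .
\end{equation}
The $\widetilde X_a$ are BPS vectors, and $\widetilde h$ has positive norm. The new components are real, so $\im z_a$ and $\im\Gamma_{ab}$ are unchanged. These data therefore form a connected family of solutions, all with the same $\vec\omega$. The member with $s=s'=0$ is regular. By (\ref{deform}), so are all the others.

For $s=1$ and $s'=0$, Eq.~(\ref{total-BPS}) applied to $\widetilde X=\sum_a\widetilde X_a$ reads
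\begin{equation}
(X,X)-\Big(\sum_am_a\Big)^2\geqslant0 ,
\end{equation}
which is (\ref{bound}). The case of equality follows from (\ref{rigid}).

For $s=s'<1$, Eq.~(\ref{suff}) gives
\begin{equation}
\Sigma-s^2\Big(1+\sum_a\frac{m_a}{r_a}\Big)^2\geqslant|\vec\omega| .
\end{equation}
Letting $s\to1$ yields (\ref{pointwise}), and the proof of \textbf{III} is complete.\medskip

Some consequences are immediate.
\begin{itemize}
\item If at least two centers are large, or if two centers are mutually non-local, then $S(\sum_a\Q_a)>\sum_aS(\Q_a)$. In particular, $N$ centers of equal entropy carry altogether at most a fraction $1/N$ of the single-center entropy.
\item No regular BPS composite has $\mathcal{I}_2(\sum_a\Q_a)<0$. This is in contrast with cubic models, in which the total charge of a BPS composite need not support a single BPS center (see \textit{e.g.} \cite{BD}).
\item The total central charge has no zeros, and $|Z|\geqslant\sum_am_a$ on the whole scalar manifold.
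\item If the charges are integers, there are at most $\sqrt{\mathcal{I}_2(\sum_a\Q_a)}$ large centers.
\end{itemize}

\section{\label{Walls}MS and AMS Walls}

\subsection{BPS}

Fix the charges, and consider a sequence of regular solutions along which $h$ converges to a vector of unit norm. Suppose that the centers separate into groups, the distances between different groups going to infinity. Let $\Q_G$ be the charge of the group $G$. Then
\begin{equation}
0<\sum_{a,b\in G}\M_{ab}=\sum_{a\in G}z_a+\sum_{a\in G,\;b\notin G}\frac{\Gamma_{ab}}{r_{ab}}
\;\longrightarrow\;e^{-i\alpha}Z(\Q_G;t_\infty).
\end{equation}
In the limit, all the quantities $e^{-i\alpha}Z(\Q_G;t_\infty)$ are real and non-negative. Thus \textit{a regular composite never breaks up at an AMS wall}.

Suppose in addition that the relative positions within each group converge to distinct points. Then $\M$ tends to a block-diagonal matrix, and each block is the matrix (\ref{M-def}) of one group taken in isolation. The blocks are Hermitian and positive semi-definite, so each decay product is itself a regular solution. By \textbf{III}, it has a BPS charge, it obeys (\ref{bound}), and its central charge vanishes nowhere.

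Conversely, consider any sequence of solutions with such a limit. If all the limiting groups are regular, then $\M>0$ far enough along the sequence. Hence a loosely bound state near a wall is regular if and only if its constituents are, with one and the same $h$.

By (\ref{deform}), regularity cannot be lost in any other way while the moduli vary and the centers remain at finite, non-zero distances. The mechanism behind the ``bound state transformation walls'' of \cite{ADJM} involves a constituent becoming massless, and no decay product can do so here. This extends the conclusion of \cite{FMO} to any $N$.

\subsection{Non-BPS}

For $n=1$, the map $(X^0,X^1)\to(\overline{X^1},\overline{X^0})$ is a symmetry of the bosonic theory. It preserves the symplectic product and the BH potential, and it reverses the sign of $\mathcal{I}_2$. It was used in \cite{FMO} to define the non-BPS two-center solutions. Applied to (\ref{H}), it produces non-BPS solutions with any number of centers and with unchanged metric. Results \textbf{I}--\textbf{III} hold for them as well, with $S=-\frac{\pi}{2}\mathcal{I}_2$.

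For $n\geqslant2$, the MS and AMS conditions for two non-BPS charges are \cite{FM}
\begin{equation}
W_{1+2}=W_1+W_2\quad(\text{MS}),\qquad W_{1+2}=|W_1-W_2|\quad(\text{AMS}),
\end{equation}
where $W$ is the ``fake'' superpotential. Their analysis was left aside in \cite{FMO}, and it is short in the present notation. One has
\begin{equation}
W^2=|Z|^2-(X,X)=-(X^\perp,X^\perp),\qquad X^\perp\equiv X-Z\,u(t),
\label{perp}
\end{equation}
so $W$ is the Euclidean length of $X^\perp$. The two conditions therefore mean that $X_1^\perp=\lambda X_2^\perp$, with $\lambda>0$ for MS and $\lambda<0$ for AMS.

Assume that $\Q_1$ and $\Q_2$ are not proportional. Then $X_1-\lambda X_2$ must be a non-zero multiple of $u(t)$. That is, $t$ must be the BPS attractor point of $\Q_1-\lambda\Q_2$, which exists if and only if
\begin{equation}
\mathbf{I}_1-2\lambda\,\mathbf{I}_s+\lambda^2\,\mathbf{I}_2>0,\qquad \mathbf{I}_{1,2}\equiv\mathcal{I}_2(\Q_{1,2})<0 .
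\end{equation}
It follows that
\begin{equation}
\text{MS points exist}\Leftrightarrow\mathbf{I}_s<-\sqrt{\mathbf{I}_1\mathbf{I}_2},\qquad
\text{AMS points exist}\Leftrightarrow\mathbf{I}_s>\sqrt{\mathbf{I}_1\mathbf{I}_2}.
\end{equation}
The two cases exclude each other for all $n$. In either case the locus is a curve parametrized by $\lambda$, of real codimension $2n-1$. It is a wall only for $n=1$.

\section{\label{Comp}A Comparison: Two Centers and Many Centers}

\subsection{Two Centers}

Take $N=2$, $\langle\Q_1,\Q_2\rangle\neq0$ and $M=|Z_1+Z_2|>0$, and set $w\equiv Z_1\overline{Z_2}$. The integrability conditions reduce to
\begin{equation}
\frac{\im w}{M}=-\frac{\im\Gamma_{12}}{r_{12}} ,
\label{two}
\end{equation}
which is the distance formula of \cite{D}. Using it, one finds
\begin{equation}
\det\M=\re w+\frac{M}{r_{12}}\re\Gamma_{12}.
\label{det}
\end{equation}

By (\ref{perp}) and the Cauchy--Schwarz inequality, $|\Gamma_{12}-w|=|(X_1^\perp,X_2^\perp)|\leqslant|w|$. This gives $\re(w\overline{\Gamma_{12}})>0$. Since $\im w\,\im\Gamma_{12}<0$ by (\ref{two}), the two terms in (\ref{det}) have the same sign. The matrix $\M$ cannot be negative definite, because its entries add up to $M$. Hence
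\begin{equation}
\text{regular}\;\Longleftrightarrow\;\mathbf{I}_s>0 .
\end{equation}
This is precisely the condition which selects the MS orbit in \cite{FMO}. On that orbit the solution is regular throughout the stability region. On the AMS orbit it is never regular.

\subsection{Three Centers with a Forbidden Pair}

The condition $\mathbf{I}_s>0$ need not hold for each pair once $N\geqslant3$. For $n=1$, take
\begin{equation}
X_1=(17,\,12+12i),\qquad X_2=(4-2i,\,3-3i),\qquad X_3=(4+2i,\,3+3i).
\end{equation}
All three charges are large, with $m_1^2=1$ and $m_2^2=m_3^2=2$, and
\begin{equation}
\Gamma_{12}=68-38i,\qquad\Gamma_{13}=-4-34i,\qquad\Gamma_{23}=12+2i .
\end{equation}
Their sum is $X=(25,\,18+12i)$, with $(X,X)=157$. For $0<\sigma\leqslant1/50$, set
\begin{equation}
h=(1,0)-\sigma X,\qquad r_{12}=r_{13}=\frac1\sigma,\qquad r_{23}=\frac{1}{1+\sigma}.
\end{equation}
These distances form a triangle, and $(h,h)=1-50\sigma+157\sigma^2>0$. Eq.~(\ref{M-def}) gives
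\begin{equation}
\M=\begin{pmatrix}17&0&0\\0&16&-12-2i\\0&-12+2i&16\end{pmatrix}-\sigma\,\Gamma .
\end{equation}
This matrix is Hermitian, and it is positive definite for small $\sigma$. By (\ref{deform}), the solution is regular for all the stated values of $\sigma$.

Nevertheless, the pair $(1,3)$ has $\mathbf{I}_s<0$, and
\begin{equation}
(X_1+X_3,\,X_1+X_3)=-5<0 .
\end{equation}
Taken alone, these two centers have no regular bound state, and their combined charge is non-BPS. Thus the pairwise conditions of \cite{FMO,MOR} are not necessary for $N\geqslant3$.

\subsection{Scaling Solutions}

For $n=1$ and $N\geqslant3$, place the charges
\begin{equation}
X_a=\left(1,\;\rho\,e^{2\pi ia/N}\right),\qquad0\leqslant\rho<1,
\end{equation}
at the consecutive vertices of a regular $N$-gon, and take $h=(1,0)$. One has
\begin{equation}
\im z_a=0,\qquad\im\Gamma_{ab}=-\rho^2\sin\frac{2\pi(a-b)}{N}.
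\end{equation}
In $\im\M_{aa}$ the terms $b=a\pm j$ cancel, so these data are a solution for \textit{any} size of the polygon. At $\rho=0$ the solution is of Majumdar--Papapetrou type. By (\ref{deform}), it is regular for all $\rho<1$.

For $\rho>0$ neighbouring centers are mutually non-local, and yet the polygon can shrink indefinitely. The total charge is $Nh$, so $t_\infty$ is its attractor point and its flow is constant. These solutions therefore do not arise by splitting that flow into mutually non-local charges at an MS wall, and an argument based on such splittings cannot reach them.

The ratio of the right-hand side of (\ref{bound}) to the left-hand side is $\sqrt{1-\rho^2}$. This shows that (\ref{bound}) is sharp for every $N\geqslant3$, even among composites with mutually non-local constituents.

\section{\label{Conc}Conclusion}

In the \textit{minimally coupled} models, the global conditions on a multi-center BPS solution reduce to the positivity of one finite matrix. The absence of entropy enigmas and of AMS decays, found in \cite{FMO} for two centers, then follows for all regular solutions.

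The derivation uses the fact that $\Sigma$ and $\nabla\times\vec\omega$ come from a single \textit{constant} Hermitian form with one positive direction. This is not so for cubic prepotentials, where (\ref{bound}) is known to fail \cite{DM}. In particular, our results do not settle the five-dimensional conjecture of \cite{ARR}, although they establish its analogue for the present class of theories.

Two further questions remain open. First, the absence of CTCs is part of our definition of regularity, and it is used in Sec.~\ref{Nec}. We do not know whether it already follows from $\Sigma>0$. Second, we have shown that regular composites exist only for total charges which support a single BPS center, but we have not matched the connected components of the solution space with flow trees. By (\ref{crit}), this has become a problem about finite matrices.

\appendix

\section{\label{App-I}The Vector $\vec\omega$ and the Identity (\ref{id-1})}

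For a given pair $(a,b)$, set $\chi\equiv\hat r_a\cdot\hat r_b$ and $L\equiv r_a+r_b+r_{ab}$. The law of cosines gives
\begin{equation}
1+\chi=\frac{L\,(r_a+r_b-r_{ab})}{2r_ar_b}.
\label{cos}
\end{equation}
From $\nabla\cdot\hat r_a=2/r_a$ and $(\hat r_b\cdot\nabla)\hat r_a=(\hat r_b-\chi\,\hat r_a)/r_a$, one obtains
\begin{align}
\nabla\times(\hat r_a\times\hat r_b)&=\Big(\frac1{r_b}-\frac{\chi}{r_a}\Big)\hat r_a-(a\leftrightarrow b),\\
\nabla L\times(\hat r_a\times\hat r_b)&=(1+\chi)(\hat r_a-\hat r_b).
\end{align}
The coefficient of $\hat r_a$ in $\nabla\times\vec\Omega_{ab}$ is therefore
\begin{equation}
\frac1L\Big(\frac1{r_b}-\frac{\chi}{r_a}\Big)-\frac{1+\chi}{L^2}=\frac{r_{ab}-r_b}{2r_a^2r_b},
\end{equation}
where (\ref{cos}) was used. Equivalently,
\begin{equation}
2\,\nabla\times\vec\Omega_{ab}=\Big(1-\frac{r_{ab}}{r_b}\Big)\nabla\frac1{r_a}-(a\leftrightarrow b).
\end{equation}
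If $\M$ is Hermitian, then $\im\M$ is antisymmetric. Eqs.~(\ref{omega}), (\ref{M-def}) and (\ref{rows}) then give
\begin{align}
\nabla\times\vec\omega&=2\sum_{a,b}\im\M_{ab}\Big(1-\frac{r_{ab}}{r_b}\Big)\nabla\frac1{r_a}\notag\\
&=2\sum_a\im\Big(z_a+\sum_b\frac{\Gamma_{ab}}{r_b}\Big)\nabla\frac1{r_a}=2\im(\nabla H,H),
\end{align}
as required by (\ref{omega-eq}).

Next, (\ref{cos}) allows one to rewrite (\ref{E-def}) as
\begin{equation}
E_{ab}=\frac1{r_a}+\frac1{r_b}-\frac{r_{ab}}{r_ar_b}+2i\,\vec e\cdot\vec\Omega_{ab},
\end{equation}
also for $a=b$, with $r_{aa}=0$. The rows of $\M$ add up to $z_a$, and its columns add up to $\bar z_b$. Hence
\begin{equation}
\sum_{a,b}\M_{ab}E_{ab}=\sum_a\frac{z_a+\bar z_a}{r_a}+\sum_{a\neq b}\frac{\Gamma_{ab}}{r_ar_b}-\vec e\cdot\vec\omega .
\end{equation}
The two sums on the right-hand side add up to $\Sigma-(h,h)-\sum_am_a^2/r_a^2$. This proves (\ref{id-1}).

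\section{\label{App-II}The Sum Rule (\ref{id-2})}

The computation is a vector-valued version of Jacobi's ground state substitution. We use the definitions (\ref{psi}), and we set
\begin{equation}
\vec\jmath\equiv\im(\bar\psi\nabla\psi),\qquad\text{so that}\qquad\nabla\times\vec\jmath=2\vec v .
\end{equation}
A sum over spatial directions is understood in expressions such as $(\nabla H,\nabla H)$.

On $\E$ one has $2(\nabla H,H)=\nabla\Sigma+i\vec B$ and $2(\nabla H,\nabla H)=\nabla^2\Sigma$. Therefore
\begin{equation}
\big(\nabla(\psi H),\nabla(\psi H)\big)=\Sigma|\nabla\psi|^2+\vec\jmath\cdot\vec B+\tfrac12\nabla\cdot\left(|\psi|^2\nabla\Sigma\right).
\end{equation}
On the other hand, $\psi H=K-\eta$, with $K$ harmonic and $\eta^0=0$. The same quantity thus equals
\begin{equation}
\nabla\cdot\re(\nabla K,K-2\eta)-\sum_i|\nabla\eta^i|^2 .
\end{equation}
We equate the two expressions and use $\vec\jmath\cdot\vec B=2\,\vec\omega\cdot\vec v+\nabla\cdot(\vec\omega\times\vec\jmath)$. The result is
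\begin{gather}
\Sigma|\nabla\psi|^2+2\,\vec\omega\cdot\vec v+\sum_i|\nabla\eta^i|^2=\nabla\cdot\big(\vec V-\vec\omega\times\vec\jmath\,\big),\label{div}\\
\vec V\equiv\re\left[(\nabla K,K-2\eta)-|\psi|^2(\nabla H,H)\right].
\end{gather}
We integrate (\ref{div}) over a large ball from which small balls around the centers have been removed.

\begin{itemize}
\item At infinity, $K$, $\psi$ and $\eta$ are $O(|\vec x|^{-1})$, and their gradients are $O(|\vec x|^{-2})$. Thus $\vec V-\vec\omega\times\vec\jmath=O(|\vec x|^{-3})$, and its flux tends to zero.

\item Near $\vec x_a$, write $K=\epsilon_aH+R$. The remainder $R$ is smooth at $\vec x_a$, and (\ref{M-def}) gives
\begin{equation}
\big(X_a,R(\vec x_a)\big)=-\bar\epsilon_az_a+\sum_{b\neq a}(\bar\epsilon_b-\bar\epsilon_a)\frac{\Gamma_{ab}}{r_{ab}}=-\sum_b\M_{ab}\bar\epsilon_b .
\label{R}
\end{equation}
One has $\psi=\epsilon_a+\delta$, with $\delta=R^0/H^0$. Since $X_a^0\neq0$, it follows that $\delta=O(r_a)$ and $\nabla\delta=O(1)$. In particular, $\vec\omega\times\vec\jmath$ is bounded and does not contribute.

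Substituting $K-2\eta=(\epsilon_a+2\delta)H-R$ into $\vec V$, we find
\begin{equation}
\vec V=-\re\left[\epsilon_a(\nabla H,R)\right]-\im(\epsilon_a\bar\delta)\,\vec B-\tfrac12|\delta|^2\nabla\Sigma+O(r_a^{-1}).
\end{equation}
Here $\nabla\Sigma=O(r_a^{-3})$, while $\vec B=O(r_a^{-2})$ because $(X_a,X_a)$ is real. The second and third terms are then $O(r_a^{-1})$ as well. By (\ref{R}),
\begin{equation}
\vec V=-\frac{\hat r_a}{r_a^2}\re\sum_b\epsilon_a\M_{ab}\bar\epsilon_b+O(r_a^{-1}).
\end{equation}
The outward normal of the integration domain is $-\hat r_a$. The center therefore contributes $4\pi\re\sum_b\epsilon_a\M_{ab}\bar\epsilon_b$.
\end{itemize}

The contributions of all the centers add up to $4\pi\M[\epsilon]$. The estimates above also show that $\Sigma|\nabla\psi|^2$ and $\vec\omega\cdot\vec v$ are absolutely integrable. The remaining term in (\ref{div}) is non-negative, so it is integrable too. This proves (\ref{id-2}), for large and small centers alike.

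\end{document}
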